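\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\chara}{char}
\newcommand{\fg}{\mathfrak g}
\newcommand{\blk}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title{A short proof of Harish-Chandra's integrability theorem for cuspidal representations of $\GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

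\begin{abstract}
Let $F$ be a non-Archimedean local field of any characteristic. We give an elementary proof that the character of an irreducible cuspidal representation of $\GL_n(F)$ is locally integrable. The Cartan decomposition expands the character in a series of locally constant functions, and we show that their local $L^1$ norms decay exponentially. The estimate comes from Cramer's rule and from a bound on the set where a monic polynomial in one variable is small.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a non-Archimedean local field, with ring of integers $O$, uniformizer $\varpi$ and residue field of size $\ell$. No assumption is made on $\chara(F)$. Let $G=\GL_n(F)$, let $Z$ be its center, and let $K=\GL_n(O)$. The case $n=1$ being trivial, we take $n\geq 2$. Representations are smooth and complex, and $\chi_\rho$ stands for the character of $\rho$, viewed as a generalized function on $G$.

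\subsection{Main results}

The purpose of this paper is to give a short proof of the following theorem.

\begin{introtheorem}[\S\ref{sec:main}]\label{thm:A}
For every irreducible cuspidal representation $\rho$ of $G$, the character $\chi_\rho$ is represented by a function in $L^1_{loc}(G)$.
\end{introtheorem}

This is Conjecture A of Aizenbud, Gourevitch, Kazhdan and Sayag \cite{AGKSa}. Their main results establish it assuming either resolution of singularities in positive characteristic \cite[Theorem C]{AGKSa} or $\chara(F)>n/2$ \cite[Proposition D]{AGKSa}. Theorem \ref{thm:A} contains both. The unconditional statement was first obtained in \cite[Theorem B]{AAGKS}, so our contribution is the proof.

We deduce Theorem \ref{thm:A} from an estimate for functions on matrices. Put $\fg:=\Mat_n(F)$ and $\Lambda:=\Mat_n(O)$.

\begin{definition}
A function $\theta\in C_c^\infty(\fg)$ is a \emph{normalized cusp form} if it is supported in $\Lambda$, is invariant under conjugation by $K$, and satisfies
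\begin{equation}\label{eq:cusp}
\int_{\Mat_{k\times(n-k)}(F)}\theta\blk{A}{Y}{0}{D}\,dY=0
\end{equation}
for all $1\le k<n$, $A\in\Mat_k(F)$ and $D\in \Mat_{n-k}(F)$.
\end{definition}

\begin{notation}\label{not:avg}
$ $
\begin{itemize}
\item $T^+$ is the set of matrices $a=\diag(\varpi^{\lambda_1},\dots,\varpi^{\lambda_n})$ with integers $\lambda_1\ge\dots\ge\lambda_n=0$. By the Cartan decomposition, $G/Z$ is the disjoint union of the compact open sets $KaKZ/Z$, for $a\in T^+$.
\item For $a\in T^+$, set $\gap(a):=\max_{1\le k<n}(\lambda_k-\lambda_{k+1})$.
\item For a locally constant function $\phi$ on $G$ or on $\fg$, set
$$\phi_a(x):=\int_{KaKZ/Z}\phi(g^{-1}xg)\,dg.$$
\end{itemize}
\end{notation}

\begin{introtheorem}[\S\ref{sec:bound}]\label{thm:B}
For every normalized cusp form $\theta$ there is a constant $C_\theta$ such that
$$\int_\Lambda|\theta_a(x)|\,dx\le C_\theta\,\ell^{-2\gap(a)/n^2}\qquad\text{for all }a\in T^+.$$
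\end{introtheorem}

\subsection{Background}

\subsubsection{Previous results}
In characteristic zero, Theorem \ref{thm:A} is due to Harish-Chandra \cite{HC}, who proved it for all reductive groups. In positive characteristic, it was proved for $n=2$ in \cite{JL} and for $\chara(F)>n$ in \cite{Rod}. Other reductive groups are treated in \cite{CGH} and \cite{Tsa}, under hypotheses that exclude small characteristics. A proof for $\GL_n$ in every characteristic was proposed in \cite{Lem}, but \cite[Appendix B]{AGKSa} points out a gap in it.

\subsubsection{The approach of \cite{AGKSa} and \cite{AAGKS}}
Like Harish-Chandra's, this approach bounds the character pointwise and then integrates the bound. Since $G$ may have infinitely many conjugacy classes of maximal tori, each step has to be uniform in the torus. There are three parts.
\begin{enumerate}
\item The character is bounded by an orbital integral times a logarithmic factor \cite{AGKSb}.
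\item The integrability of this bound is reduced to $L^q$ estimates for pushforwards of smooth measures under the Chevalley map \cite{AGKSa}. This uses the geometry of $(\mathbb A^2)^n/\!/S_n$ and a general integrability theorem for pushforwards, due to Glazer and Hendel.
\item The $L^q$ estimates are proved in \cite{AAGKS}, by means of an explicit embedded resolution. This is the step that removes the hypotheses of \cite{AGKSa}.
\end{enumerate}

\subsection{Our approach}
We use none of these three parts. For a suitable combination $m$ of matrix coefficients, Schur orthogonality gives $\chi_\rho=\sum_a m_a$ in the weak sense. Instead of bounding the sum at each point, we bound each term in $L^1$. As a result, maximal tori, orbital integrals and regular semisimple elements never appear, and inseparability causes no difficulty.

\subsubsection{Idea of the proof of Theorem \ref{thm:B}}
\begin{enumerate}
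\item The triangle inequality already bounds $\int_\Lambda|\theta_a|$ independently of $a$, because the volume of $KaK$ is offset by that of the lattice $L_a=\Lambda\cap a^{-1}\Lambda a$. So it is enough to find cancellation outside a small fraction of $L_a$.
\item If $\gap(a)$ is large, every $y\in L_a$ is nearly block upper triangular, with diagonal blocks $A$ and $D$, say. Unipotent conjugation then essentially translates the upper right block by $XD-AX$. By \eqref{eq:cusp}, the contribution of $y$ cancels unless the operator $X\mapsto XD-AX$ has a small determinant.
\item Adding a scalar $t$ to $D$ turns this determinant into a monic polynomial in $t$. Hence it is rarely small.
\end{enumerate}

\subsubsection{Origin of the ingredients}
The formula for the character is Harish-Chandra's \cite[Theorem 9]{HC}. Splitting it along Cartan double cosets is also standard; see \cite{JL,HC} and, recently, \cite{AGKSc}. The cancellation in step (2) is a variant of the mechanism behind Harish-Chandra's stabilization of averages of cusp forms \cite[p.~101]{HC}, which was made uniform in \cite[Theorem C]{AGKSb}. The change of variables it uses is familiar from parabolic descent of orbital integrals. The one-variable estimate in step (3) is classical. What appears to be new is the combination of these ingredients into an $L^1$ bound for a single double coset.

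\subsection{Structure of the paper}
In \S\ref{sec:prelim} we normalize measures and state the textbook facts on cuspidal representations that we use. In \S\ref{sec:syl} we prove the two lemmas behind steps (2) and (3). In \S\ref{sec:bound} we prove Theorem \ref{thm:B}, and in \S\ref{sec:main} we deduce Theorem \ref{thm:A}.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Conventions}
\begin{enumerate}
\item The absolute value is normalized by $|\varpi|=\ell^{-1}$, and is extended to an algebraic closure $\bar F$.
\item On $F$ and on spaces of matrices, we use the additive Haar measure that gives volume $1$ to the integral points. We write $\vol$ for the measure of a set. The measure $dx$ on $\fg$ is invariant under conjugation by $G$ and under multiplication by $K$.
\item On $G$ we use the Haar measure $\mu_G:=|\det x|^{-n}dx$. On $G/Z$ we use the Haar measure $dg$ that gives volume $1$ to $KZ/Z$. Integrals over compact subgroups of $G$ are taken with respect to the Haar probability measure.
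\end{enumerate}

\subsection{Block matrices}\label{ssec:block}
Given $1\le k<n$, we use the following notation, suppressing the dependence on $k$.
\begin{enumerate}
\item $W:=\Mat_{k\times(n-k)}(F)$, $W_0:=\Mat_{k\times(n-k)}(O)$, and $N:=\dim W\le n^2/4$.
\item $u_X:=\left(\begin{smallmatrix}1_k&X\\0&1_{n-k}\end{smallmatrix}\right)$ for $X\in W$, and $U_r:=\{u_X: X\in\varpi^{-r}W_0\}$ for an integer $r\ge0$. Each $U_r$ is a compact subgroup of $G$.
\item For $y=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in\fg$, with $A$ of size $k\times k$, the \emph{Sylvester operator} $S_y:W\to W$ is
$$S_y(X):=XD-AX.$$
\end{enumerate}

\subsection{Cuspidal representations}
A representation is \emph{cuspidal} if its Jacquet modules with respect to all proper parabolic subgroups vanish. The following facts hold in every characteristic.

\begin{theorem}\label{thm:facts}
Let $(\rho,V)$ be an irreducible cuspidal representation of $G$, with smooth dual $\tilde V$.
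\begin{enumerate}
\item\label{it:supp} \textup{(\cite[\S3]{BZ})} The representation $\rho$ is admissible, and its matrix coefficients $g\mapsto\langle\rho(g)v,\tilde v\rangle$ have compact support modulo $Z$.
\item\label{it:schur} \textup{(Schur orthogonality; \cite[Proposition 5.2.4]{Cas}, \cite[\S IV.3]{Ren})} There is a constant $\deg(\rho)\neq0$ such that for all $v,w\in V$ and $\tilde v,\tilde w\in\tilde V$,
$$\int_{G/Z}\langle\rho(g)v,\tilde w\rangle\langle\rho(g^{-1})w,\tilde v\rangle\,dg=\deg(\rho)^{-1}\langle v,\tilde v\rangle\langle w,\tilde w\rangle.$$
\end{enumerate}
\end{theorem}

\section{Two lemmas on the Sylvester operator}\label{sec:syl}

In this section we fix $1\le k<n$. The first lemma produces cancellation when $\det S_y$ is not too small, and the second shows that this is usually the case.

\begin{lemma}\label{lem:cancel}
Let $c,r\ge0$ be integers, and let $\theta$ be a normalized cusp form that is invariant under translation by $\varpi^c\Lambda$. Let $y=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in\Lambda$. Assume that the entries of $C$ lie in $\varpi^{2r+c}O$ and that $|\det S_y|\ge\ell^{-r}$. Then
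$$\int_{U_r}\theta(uyu^{-1})\,du=0.$$
\end{lemma}

\begin{proof}
We have
$$u_Xyu_X^{-1}=\blk{A+XC}{B+S_y(X)-XCX}{C}{D-CX}.$$
For $X\in\varpi^{-r}W_0$, the entries of $C$, $XC$, $CX$ and $XCX$ lie in $\varpi^cO$. Deleting these terms therefore does not change the value of $\theta$. Substituting $Y=B+S_y(X)$, we get
$$\int_{\varpi^{-r}W_0}\theta(u_Xyu_X^{-1})\,dX=|\det S_y|^{-1}\int_{B+S_y(\varpi^{-r}W_0)}\theta\blk{A}{Y}{0}{D}\,dY.$$
The matrix of $S_y$ in the standard basis of $W$ is integral, so Cramer's rule gives $S_y^{-1}(W_0)\subset\varpi^{-r}W_0$. Since $B\in W_0$, the domain of the last integral contains $W_0$. Its integrand vanishes outside $W_0$, because $\theta$ is supported in $\Lambda$. Thus it equals the integral over all of $W$, which is $0$ by \eqref{eq:cusp}.
\end{proof}

\begin{lemma}\label{lem:rare}
Let $L\subset\fg$ be an $O$-lattice that contains $e:=\left(\begin{smallmatrix}0&0\\0&1_{n-k}\end{smallmatrix}\right)$. Then for every $\delta>0$,
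$$\vol\{y\in L:|\det S_y|\le\delta\}\le N\delta^{1/N}\vol(L).$$
\end{lemma}

\begin{proof}
Fix $y\in L$. Since $S_{y+te}=S_y+t\cdot\mathrm{Id}$, we can write $\det S_{y+te}=\prod_{i=1}^N(t-s_i)$ with $s_i\in\bar F$. If this product has absolute value at most $\delta$, then $|t-s_i|\le\delta^{1/N}$ for some $i$. For a given $i$, the set of such $t\in F$ has diameter at most $\delta^{1/N}$, and hence measure at most $\delta^{1/N}$. So
$$\vol\{t\in O:|\det S_{y+te}|\le\delta\}\le N\delta^{1/N}.$$
Integrate this over $y\in L$ and exchange the order of integration. The claim follows, since for each $t\in O$ translation by $te$ preserves $L$ and its measure.
\end{proof}

\section{Bounding the averages -- Proof of Theorem \ref{thm:B}}\label{sec:bound}

Let $M:=\max|\theta|$, and choose $c\ge0$ such that $\theta$ is invariant under translation by $\varpi^c\Lambda$. Fix $a=\diag(\varpi^{\lambda_1},\dots,\varpi^{\lambda_n})\in T^+$ and put $d:=\gap(a)$. Only finitely many $a$ have $d<c$, so we may assume that $d\ge c$. Set
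$$K_a:=K\cap aKa^{-1},\qquad L_a:=\Lambda\cap a^{-1}\Lambda a,\qquad r:=\lfloor (d-c)/2\rfloor .$$
Choose $k$ with $\lambda_k-\lambda_{k+1}=d$, and use the notation of \S\ref{ssec:block} for this $k$. We have $(a^{-1}xa)_{ij}=\varpi^{\lambda_j-\lambda_i}x_{ij}$, and $\lambda_j-\lambda_i\ge d$ whenever $j\le k<i$. Consequently:
\begin{enumerate}
\item[(a)] the lower left block of every $y\in L_a$ has entries in $\varpi^dO\subset\varpi^{2r+c}O$;
\item[(b)] $aU_ra^{-1}\subset K$, as $r\le d$;
\item[(c)] $L_a$ contains all integral diagonal matrices.
\end{enumerate}

\medskip\noindent\textbf{Step 1. Volumes.}
The group $a^{-1}K_aa=K\cap a^{-1}Ka$ contains $1+\varpi L_a$. Hence $\vol(K_a)\ge\ell^{-n^2}\vol(L_a)$. Since $[K:K_a]\vol(K_a)=\vol(K)\le1$, we obtain
\begin{equation}\label{eq:index}
[K:K_a]\vol(L_a)\le\ell^{n^2}.
\end{equation}

\medskip\noindent\textbf{Step 2. Averaging over $U_r$.}
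The set $KaKZ/Z$ is the disjoint union of the sets $haKZ/Z$, for $h\in K/K_a$, and each of them has volume $1$. As $\theta$ is invariant under conjugation by $K$,
\begin{equation}\label{eq:avg}
\theta_a(x)=\sum_{h\in K/K_a}\theta(a^{-1}h^{-1}xha)=[K:K_a]\int_K\theta(a^{-1}hxh^{-1}a)\,dh.
\end{equation}
Define
$$\theta^\natural(y):=\int_{U_r}\theta(uyu^{-1})\,du.$$
By (b), for $u\in U_r$ we may substitute $aua^{-1}h$ for $h$ in the integral in \eqref{eq:avg}. Averaging over $u$ shows that this integral does not change when $\theta$ is replaced by $\theta^\natural$. For each $h\in K$, the map $x\mapsto a^{-1}hxh^{-1}a$ is a measure preserving bijection from $\Lambda$ onto $a^{-1}\Lambda a$. Therefore
\begin{equation}\label{eq:step2}
\int_\Lambda|\theta_a(x)|\,dx\le[K:K_a]\int_{a^{-1}\Lambda a}|\theta^\natural(y)|\,dy.
\end{equation}

\medskip\noindent\textbf{Step 3. Cancellation.}
Let $E:=\{y\in a^{-1}\Lambda a:\theta^\natural(y)\ne0\}$. Conjugation by $U_r$ preserves $\theta^\natural$, and by (b) it preserves $a^{-1}\Lambda a$. So it preserves $E$, and
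\begin{equation}\label{eq:step3}
\int_{a^{-1}\Lambda a}|\theta^\natural(y)|\,dy\le\int_{U_r}\int_E|\theta(uyu^{-1})|\,dy\,du=\int_E|\theta(y)|\,dy\le M\vol(E\cap\Lambda).
\end{equation}
Every $y\in E\cap\Lambda$ lies in $L_a$ and has $\theta^\natural(y)\neq 0$. By (a) and Lemma \ref{lem:cancel}, it must satisfy $|\det S_y|<\ell^{-r}$. By (c) and Lemma \ref{lem:rare}, it follows that
\begin{equation}\label{eq:small}
\vol(E\cap\Lambda)\le N\ell^{-r/N}\vol(L_a).
\end{equation}

\medskip\noindent\textbf{Step 4. Conclusion.}
Combining \eqref{eq:step2}, \eqref{eq:step3}, \eqref{eq:small} and \eqref{eq:index}, we get
$$\int_\Lambda|\theta_a(x)|\,dx\le M\ell^{n^2}N\ell^{-r/N}.$$
Since $N\le n^2/4$ and $r\ge\max(0,(d-c-1)/2)$, the right hand side is at most
$$Mn^2\ell^{n^2}\,\ell^{-2(d-c-1)/n^2}.$$
This proves Theorem \ref{thm:B}. \qed

\section{Proof of the main result -- Theorem \ref{thm:A}}\label{sec:main}

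Let $(\rho,V)$ be an irreducible cuspidal representation of $G$. Take a matrix coefficient whose value at $1$ is $\deg(\rho)$, and let $m$ be its average under conjugation by $K$. By smoothness, $m$ is a finite linear combination of matrix coefficients. It is invariant under conjugation by $K$, and $m(1)=\deg(\rho)$.

The next two lemmas are standard, and we include their proofs for completeness.

\begin{lemma}[cf. {\cite[Theorem 9]{HC}}]\label{lem:char}
For every $f\in C_c^\infty(G)$ we have
$$\langle\chi_\rho,f\mu_G\rangle=\sum_{a\in T^+}\int_Gf\,m_a\,\mu_G,$$
and only finitely many terms of the sum are nonzero.
\end{lemma}

\begin{proof}
By admissibility, we can write $\rho(f\mu_G)=\sum_i\langle\,\cdot\,,\tilde w_i\rangle w_i$, a finite sum with $w_i\in V$ and $\tilde w_i\in\tilde V$. Then $\langle\chi_\rho,f\mu_G\rangle=\sum_i\langle w_i,\tilde w_i\rangle$. For a matrix coefficient $\phi(x)=\langle\rho(x)v,\tilde v\rangle$,
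$$\int_Gf(x)\phi(g^{-1}xg)\,\mu_G(x)=\sum_i\langle\rho(g)v,\tilde w_i\rangle\langle\rho(g^{-1})w_i,\tilde v\rangle.$$
By Theorem \ref{thm:facts}, this function of $g\in G/Z$ is compactly supported, and its integral is $\deg(\rho)^{-1}\phi(1)\langle\chi_\rho,f\mu_G\rangle$. By linearity, the same holds with $m$ in place of $\phi$. Now split $G/Z$ into the compact sets $KaKZ/Z$ and apply Fubini's theorem on each of them.
\end{proof}

For $j\in\mathbb Z$, let $G^j:=\{x\in G:|\det x|=\ell^{-j}\}$. This set is open and closed in $\fg$, and it is invariant under conjugation. Let $m^j$ be the function on $\fg$ that equals $m$ on $G^j$ and vanishes elsewhere.

\begin{lemma}\label{lem:cusp}
The function $m^j$ belongs to $C_c^\infty(\fg)$ and satisfies \eqref{eq:cusp}.
\end{lemma}

\begin{proof}
The support of a matrix coefficient is compact modulo $Z$, so its intersection with $G^j$ is compact. Hence $m^j\in C_c^\infty(\fg)$.

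Let $x=\left(\begin{smallmatrix}A&0\\0&D\end{smallmatrix}\right)$. If $x\notin G^j$, the integrand in \eqref{eq:cusp} vanishes identically. If $x\in G^j$, the substitution $Y=AX$ turns the integral into a multiple of $\int_Wm(xu_X)\,dX$. For $\tilde v\in\tilde V$, consider the linear functional
$$v\mapsto\int_W\langle\rho(xu_X)v,\tilde v\rangle\,dX$$
on $V$. It is well defined, since $xu_X\in G^j$ for all $X$ and so the integrand is compactly supported. It is invariant under the group $\{u_X:X\in W\}$, so it factors through a Jacquet module of $\rho$ and is therefore zero. Thus $\int_Wm(xu_X)\,dX=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $j\in\mathbb Z$ and let $\Omega\subset G^j$ be compact. Choose $z\in F^\times$ such that $z\Lambda$ contains both $\Omega$ and $\supp(m^j)$. By Lemma \ref{lem:cusp}, the function $\theta(x):=m^j(zx)$ is a normalized cusp form. On $\Omega$ we have $m_a(x)=\theta_a(z^{-1}x)$ and $\mu_G=\ell^{nj}dx$. For each $d\geq 0$, at most $(d+1)^{n-1}$ elements $a\in T^+$ have $\gap(a)=d$. So Theorem \ref{thm:B} gives
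$$\sum_{a\in T^+}\int_\Omega|m_a|\,\mu_G\le\ell^{nj}|z|^{n^2}C_\theta\sum_{d\ge0}(d+1)^{n-1}\ell^{-2d/n^2}<\infty.$$
Every compact subset of $G$ is a finite union of such sets $\Omega$. Hence the series $\sum_am_a$ converges absolutely in $L^1_{loc}(G)$. By Lemma \ref{lem:char}, its sum represents $\chi_\rho$.
\end{proof}

\begin{remark}
The proof also gives $\chi_\rho\in L^{1+\varepsilon}_{loc}(G)$ for $0<\varepsilon<2/n^5$. Indeed, with $d=\gap(a)$ we have $\vol(L_a)=\prod_{i<j}\ell^{-(\lambda_i-\lambda_j)}\ge\ell^{-n^3d}$. By \eqref{eq:avg} and \eqref{eq:index}, which hold for all $a$, this gives $|\theta_a|\le M\ell^{n^2+n^3d}$. Theorem \ref{thm:B} then bounds $\int_\Lambda|\theta_a|^{1+\varepsilon}$ by a constant times $\ell^{(\varepsilon n^3-2/n^2)d}$, so the $L^{1+\varepsilon}$ norms are summable as well. This range of $\varepsilon$ is far from optimal; see \cite{GGH} for characteristic zero.
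\end{remark}

\end{document}
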